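\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\WZ}{{W\!Z}}
\newcommand{\CS}{{C\!S}}
\newcommand{\KM}{{K\!M}}
\newcommand{\tw}{\widetilde w}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\stopp}{\hfill$\square$\medskip}

\begin{document}

\title{$2d$ Fu-Kane-Mele invariant and the Wess-Zumino action\\
of the sewing matrix: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A theorem of Gaw\c{e}dzki identifies the Fu-Kane-Mele invariant of a
$2d$ time-reversal-invariant insulator with the Wess-Zumino amplitude of its
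sewing matrix. We give a short proof that treats any number of bands at once.
After the determinant is removed, the image of the Brillouin torus differs from
an integer multiple of a great $2$-sphere of $SU(2)$ by the boundary of a
symmetric $3$-chain. Such a chain carries no action, each sphere contributes
$\pi$, and the pfaffians give the parity of the number of spheres.
\end{abstract}

\section{Introduction}

The $\Z_2$ invariant of time-reversal-invariant insulators, found by Kane and
Mele \cite{KM}, can be computed from the pfaffians of the sewing matrix at the
symmetric points of the Brillouin torus, both in two \cite{FK} and in three
\cite{FKM} dimensions. It also has integral expressions. In $3d$ it is the
Chern-Simons (CS) amplitude of the Berry connection \cite{QHZ,WQZ,FM}. In $2d$,
as Gaw\c{e}dzki showed in \cite{G}, it is the Wess-Zumino (WZ) amplitude of the
sewing matrix.

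The proof in \cite{G} writes the amplitude as the holonomy of the basic gerbe on
$SU(n)$, follows the cancellations in a local formula for it, and identifies what
remains with pfaffians by computing characters. A second route passes through
$SU(2)$. In $3d$, Wang, Qi and Zhang \cite{WQZ} split the sewing matrix into
$2\times2$ blocks and count preimages modulo $2$. De~Nittis and Gomi \cite{DNG}
treat $2d$, for general oriented surfaces with an involution that has isolated
fixed points. They reduce the bundle to rank two, classify the equivariant maps
into $SU(2)$ up to homotopy, and evaluate the amplitude on generators. Bunk and
Szabo \cite{BS} localize the invariant at the fixed points by descending through
invariant submanifolds, using an equivariant Mayer-Vietoris theorem and gerbes
with involution. A different WZ formula for the invariant, built from the valence
projectors, is treated without gerbes by Monaco and Tauber \cite{MT}.

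This note gives a shorter proof of the theorem of \cite{G}. It consists in
filling in one $1$-cycle and one $2$-cycle in $SU(n)$, with no symmetry required
of either filling. It needs no gerbes, no reduction of the rank, no
classification of maps or bundles and no transversality. The only integral to be
evaluated is the volume of half of a $3$-sphere.

Several ingredients are borrowed. The passage to $SU(n)$ and the way the torus is
cut come from \cite{G}. Descent to the fixed points is the theme of \cite{BS},
and the role of the two antisymmetric matrices in $SU(2)$ is visible in
\cite{WQZ,DNG}. Applying $1+r$ and $1-r$ alternately to chains, for an
involution $r$, is a classical device of Smith theory, familiar from homological
proofs of the Borsuk-Ulam theorem such as \cite{Wa}. Our contribution is to use it
in the target group, where it proves the pfaffian formula directly.

Sec.\,2 states the result, Sec.\,3 prepares two elementary lemmas, and Sec.\,4
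contains the proof. Sec.\,5 recalls the consequence in $3d$.

\section{Statement of the main result}

Let $P(k)$, for $k\in\T^d=\mathbb R^d/2\pi\Z^d$ and $d=2,3$, be the smooth family
of valence projectors of an insulator. Time-reversal invariance means that
$\theta P(k)\theta^{-1}=P(-k)$ for an antiunitary $\theta$ with $\theta^2=-I$.
The rank $n$ of $P(k)$ is then even, and the ranges of $P(k)$ admit a smooth
periodic orthonormal frame $(e_i(k))$ \cite{P}. The sewing matrix
$w_{ij}(k)=\langle e_i(-k)|\theta e_j(k)\rangle$ is unitary and satisfies
\begin{equation}\label{sym}
w(-k)=-w(k)^T .
\end{equation}
In particular it is antisymmetric at the time-reversal-invariant momenta (TRIM),
the points of $\T^d$ with $k=-k$.

Choose a smooth function $L$ on $\mathbb R^d$ with $\ee^{L}=\det w$. By
(\ref{sym}), $L(k)-L(-k)$ takes values in $2\pi\ii\Z$. It vanishes at $k=0$, so
$L$ is even. For $p\in2\pi\Z^d$, the constant $L(k+p)-L(k)$ then vanishes at
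$k=-p/2$, so $L$ is periodic. Put $\sqrt{\det w}=\ee^{L/2}$. The $2d$
Fu-Kane-Mele invariant $\KM\in\Z_2$ is defined by \cite{FK}
\begin{equation}\label{KM}
(-1)^{\KM}=\prod_{{\rm TRIM}\,\in\,\T^2}\frac{\sqrt{\det w(k)}}{\pf w(k)}\,.
\end{equation}

To define the WZ action of a smooth map $\phi$ from a closed oriented surface
$\Sigma$ to $U(n)$, one takes a compact oriented $3$-manifold $\CB$ with
$\partial\CB=\Sigma$ and an extension $W:\CB\to U(n)$ of $\phi$, and sets
\cite{Wi}
\begin{equation}\label{WZ}
S_\WZ(\phi)=\int_\CB W^*H\,,\qquad H=\frac1{12\pi}\tr\,(g^{-1}dg)^3 .
\end{equation}
The form $H$ is closed and has periods in $2\pi\Z$, so $S_\WZ(\phi)$ is well
defined modulo $2\pi$.

\head{Theorem} (Gaw\c{e}dzki \cite{G}). {\it For every even $n$ and every smooth
$w:\T^2\to U(n)$ satisfying (\ref{sym}), and in particular for every sewing
matrix,}
\begin{equation}\label{main}
(-1)^{\KM}=\exp[\ii S_\WZ(w)]\,.
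\end{equation}

\head{Remark.} We shall not need to know beforehand that the right hand side is a
sign, that it is independent of the frame, or that it is invariant under
deformations.

\medskip
We use three identities for $H$, all checked in the Appendix. Write $r(g)=-g^T$.
\begin{itemize}
\item[(a)] $(\ee^fW)^*H=W^*H$ for any $U(n)$-valued map $W$ and any imaginary
function $f$.
\item[(b)] $r^*H=-H$.
\item[(c)] On $SU(2)$, viewed as the unit sphere $S^3$, the form $H$ is
$\pm\frac1\pi$ times the volume form.
\end{itemize}

The first of them removes the determinant. The field $\tw=\ee^{-L/n}w$ takes
values in $SU(n)$ and still satisfies (\ref{sym}), because $L$ is even. At the
TRIM, $\pf\tw=\pf w/\sqrt{\det w}=\pm1$. If $W$ extends $w$ to $\CB$, and a smooth
imaginary function $f$ on $\CB$ extends $-L/n$, then $\ee^fW$ extends $\tw$.
Hence $S_\WZ(\tw)=S_\WZ(w)$ by (a), and the Theorem is equivalent to the
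following statement.

\head{Proposition 1.} {\it If a smooth map $\tw:\T^2\to SU(n)$ satisfies
(\ref{sym}), then}
\begin{equation}\label{prop1}
\exp[\ii S_\WZ(\tw)]=\prod_{{\rm TRIM}\,\in\,\T^2}\pf\tw(k)\,.
\end{equation}

\section{Wess-Zumino action as a function on $2$-cycles}

Chains will be integer combinations of smooth cubes, parameterized by
$[0,\pi]^p$, modulo the degenerate cubes (those independent of one of the
variables). They compute integral homology and obey Stokes' formula \cite{Ma}.
Maps act on chains by composition, and the boundary of a square is
\begin{equation}\label{bd}
\partial Q=Q(\pi,\cdot)-Q(0,\cdot)-Q(\cdot,\pi)+Q(\cdot,0)\,.
\end{equation}
The topological input is the standard fact that
\begin{equation}\label{hom}
{\rm H}_1(SU(n);\Z)={\rm H}_2(SU(n);\Z)=0\,,
\end{equation}
which follows from the fibrations $SU(j-1)\to SU(j)\to S^{2j-1}$ and the Hurewicz
theorem.

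Thus every $2$-cycle $z$ in $SU(n)$ is the boundary of a $3$-chain $b$, and we may
put
\[
S(z)=\int_bH\ \in\ \mathbb R/2\pi\Z\,.
\]
Any chain in $U(n)$ with boundary $z$ gives the same value, since the periods of
$H$ lie in $2\pi\Z$. The function $S$ is additive in $z$. If $\tau$ is a
fundamental cycle of a surface $\Sigma$ and $\phi:\Sigma\to SU(n)$, then
$S(\phi\tau)=S_\WZ(\phi)$. Indeed, $\tau$ bounds a fundamental chain of $\CB$,
whose image under $W$ can serve as $b$.

As $n$ is even, $r$ is an involution of $SU(n)$. Its fixed set $F$ consists of the
antisymmetric matrices, and $\pf=\pm1$ on $F$. Both values occur, at
\[
J_\pm=\diag(\pm\varepsilon,\varepsilon,\dots,\varepsilon)\,,\qquad
\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \pf J_\pm=\pm1\,.
\]

\head{Lemma 1.} {\it Every $g\in F$ is joined to $J_{\pf g}$ by a smooth path in
$F$.}

\head{Proof of Lemma 1.} The antiunitary map $v\mapsto g\bar v$ has square
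$g\bar g=-I$. So $\mathbb C^n$ has an orthonormal basis of Kramers pairs,
$u_{2j-1}=g\bar u_{2j}$. For the matrix $u$ with these columns,
$g\bar u=uJ_+$, that is, $g=uJ_+u^T$. Therefore $\det u=\pf g$. Changing the sign
of the first column of $u$ if $\pf g=-1$, we get $g=uJ_{\pf g}u^T$ with
$u\in SU(n)$. Now join $u$ to $I$ in $SU(n)$. \stopp

The next lemma provides the one cycle whose action has to be computed.

\head{Lemma 2.} {\it There are a $2$-chain $c_0$ and a $1$-chain $\ell_0$ in
$SU(n)$ such that}
\begin{equation}\label{model}
\partial c_0=(1-r)\ell_0\,,\qquad \partial\ell_0=[J_-]-[J_+]\,,\qquad
S\big((1+r)c_0\big)=\pi\,.
\end{equation}

\head{Proof of Lemma 2.} Embed the unit sphere $S^3\cong SU(2)$ into $SU(n)$ by
\[
\iota(x_0,x_1,x_2,x_3)=\diag\left(
\begin{pmatrix}x_1+\ii x_2&x_0+\ii x_3\\-x_0+\ii x_3&x_1-\ii x_2\end{pmatrix},
\varepsilon,\dots,\varepsilon\right).
\]
Then $r\iota(x_0,\vec x)=\iota(x_0,-\vec x)$ and $\iota(\pm1,\vec0)=J_\pm$.
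Parameterize the great sphere $x_3=0$ by
\[
q(s,t)=\iota(\cos t,\ \sin t\cos s,\ \sin t\sin s,\ 0)\,,
\]
so that $rq(s,t)=q(s+\pi,t)$. Let $c_0$ be the hemisphere $q|_{[0,\pi]^2}$, and
let $\ell_0$ be the meridian $q(\pi,\cdot)$, which runs from $J_+$ to $J_-$. The
sides $t=0,\pi$ of $c_0$ are degenerate and $q(0,\cdot)=r\ell_0$, so
$\partial c_0=(1-r)\ell_0$. The cycle $(1+r)c_0$ covers the great sphere once.
That sphere bounds one half of $S^3$, of volume $\pi^2$. By (c), its action is
$\pm\pi$. \stopp

\section{Proof of Proposition 1}

Let $\vartheta(k)=-k$, so that (\ref{sym}) reads $\tw\vartheta=r\tw$. Consider the
following chains in $\T^2$, where $s,t\in[0,\pi]$ and each bracket denotes the
cube given by the formula inside it:
\[
C=[(s,t)]-[(s,-t)]\,,\qquad E=[(\pi,t)]-[(0,t)]\,.
\]
The chain $C$ is the half $0\le k_1\le\pi$ of the torus, and $(1+\vartheta)C$ is a
fundamental cycle of $\T^2$. By (\ref{bd}), $\partial C=(1-\vartheta)E$. The
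boundary of $E$ consists of the four TRIM, with coefficients $m_k=\pm1$ that add
up to zero. Hence the images $c=\tw C$ and $\ell=\tw E$ satisfy
\begin{equation}\label{torus}
\partial c=(1-r)\ell\,,\qquad
\partial\ell=\sum_{\rm TRIM}m_k\,[\tw(k)]\,,\qquad
S\big((1+r)c\big)=S_\WZ(\tw)\,.
\end{equation}
We compare these relations with (\ref{model}). Let $\nu$ be the sum of $m_k$ over
the TRIM where $\pf\tw(k)=-1$. The sum over the remaining TRIM is $-\nu$, and
\begin{equation}\label{nu}
(-1)^\nu=\prod_{\rm TRIM}\pf\tw(k)\,.
\end{equation}

By Lemma 1 there are paths $\gamma_k$ in $F$ from $J_{\pf\tw(k)}$ to $\tw(k)$. The
chain $\lambda=\sum m_k\gamma_k$ satisfies $r\lambda=\lambda$ and
$\partial\lambda=\partial\ell-\nu\,\partial\ell_0$. So $\ell-\nu\ell_0-\lambda$ is
a $1$-cycle, and by (\ref{hom}) there is a $2$-chain $a$ with
\[
\ell-\nu\ell_0-\lambda=\partial a\,.
\]
Apply $1-r$. This kills $\lambda$ and gives
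$\partial c-\nu\,\partial c_0=\partial(1-r)a$. By (\ref{hom}) again, there is a
$3$-chain $b$ with
\[
c-\nu c_0-(1-r)a=\partial b\,.
\]
Apply $1+r$. This kills $(1-r)a$ and gives
\begin{equation}\label{key}
(1+r)c-\nu\,(1+r)c_0=\partial\,(1+r)b\,.
\end{equation}
Evaluating $S$ on both sides and using (b), we obtain, modulo $2\pi$,
\[
S_\WZ(\tw)-\nu\pi=\int_{(1+r)b}H=\int_b(H+r^*H)=0\,.
\]
In view of (\ref{nu}), this is (\ref{prop1}). Proposition 1 and the Theorem are
proved. \stopp

\section{The strong $3d$ invariant and the Chern-Simons action}

For completeness we recall how the $3d$ statement follows. The deduction is that
of \cite{QHZ,G}. The strong invariant $\KM^s$ of \cite{FKM} is defined as in
(\ref{KM}), with the product taken over the eight TRIM of $\T^3$. The Berry
connection $A_{ij}=\langle e_i|de_j\rangle$ has the CS action
\[
S_\CS(A)=\frac1{4\pi}\int_{\T^3}\tr\Big(A\,dA+\frac23A^3\Big)\,.
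\]

\head{Proposition 2.} \ $(-1)^{\KM^s}=\exp[\ii S_\CS(A)]$.

\head{Proof.} The frame $e'_j(k)=\theta e_j(-k)$ has the connection
$A'=\vartheta^*\bar A$. The CS form is real and $\vartheta$ reverses the
orientation of $\T^3$, so $S_\CS(A')=-S_\CS(A)$. On the other hand,
$e'_j=\sum_ie_i\,g_{ij}$ with $g=w\vartheta=rw$, so that
$A'=g^{-1}Ag+g^{-1}dg$. The gauge transformation law of the CS action and (b) give
\[
S_\CS(A')=S_\CS(A)-\int_{\T^3}g^*H=S_\CS(A)+\int_{\T^3}w^*H\,.
\]
Since $\vartheta^*w^*H=-w^*H$, the two halves $\pm k_1\in[0,\pi]$ of $\T^3$
contribute equally to the last integral. Consequently, modulo $2\pi$,
\[
S_\CS(A)=-\int_{0\le k_1\le\pi}w^*H=S_\WZ(w|_{k_1=0})-S_\WZ(w|_{k_1=\pi})\,.
\]
The Theorem applies to both restrictions, and each of the two subtori contains
four of the eight TRIM. \stopp

\section{Conclusions}

The equality between the $2d$ Fu-Kane-Mele invariant and the WZ amplitude of the
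sewing matrix comes from the single identity (\ref{key}). Three properties of
$SU(n)$ are responsible for it. The group has no homology in degrees $1$ and $2$,
the involution $r$ reverses the sign of $H$, and the pfaffian labels the two
components of the fixed set of $r$. A great sphere in $SU(2)$ fixes the
normalization. The torus enters only through the relations (\ref{torus}), and the
number of bands plays no role.

\section*{Appendix}

We check the identities (a), (b) and (c) of Sec.\,2.

\medskip\noindent
(a) Put $\alpha=W^{-1}dW$. Multiplying $W$ by $\ee^f$ replaces $\alpha$ by
$\alpha+df$. We have $\tr(\alpha+df)^3=\tr\alpha^3+3\,df\wedge\tr\alpha^2$, and
$\tr\alpha^2=0$ for any matrix of $1$-forms.

\medskip\noindent
(b) The pullback of $g^{-1}dg$ by $r$ is $\beta^T$, where $\beta=dg\,g^{-1}$.
Reversing the order of three $1$-forms changes the sign, so
$\tr(\beta^T)^3=-\tr\beta^3=-\tr(g^{-1}dg)^3$.

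\medskip\noindent
(c) Both forms are left invariant, so it is enough to compare them at the
identity. There $g^{-1}dg=\ii\sum_j\sigma_j\,dy_j$, where $\sigma_j$ are the Pauli
matrices and $dy_j$ is an orthonormal coframe of the unit sphere. Hence
\[
\tr(g^{-1}dg)^3=6\,\ii^3\tr(\sigma_1\sigma_2\sigma_3)\,dy_1dy_2dy_3
=12\,dy_1dy_2dy_3\,.
\]

\end{document}
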